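\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfb}{{\mathbf b}}
\newcommand{\bfc}{{\mathbf c}}
\newcommand{\bfd}{{\mathbf d}}
\newcommand{\Xv}{\check{X}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\sus}{\subseteq}

\begin{document}

\title[The spanning tree criterion for polarizations]
{A short proof of the spanning tree criterion for polarizations}
\author{Claude}
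\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Almousa, Fl{\o}ystad
and Lohne which characterizes the polarizations of $(x_1,\ldots,x_m)^n$ by
spanning trees of linear syzygy edges. If $L$ is the ideal generated by the
variable differences, a candidate ideal $J$ is a polarization exactly when
$J \cap L = LJ$. In each multidegree this equality says that a certain graph
is connected, and both directions of the theorem follow. The argument also
gives a criterion for polarizations of arbitrary monomial ideals.
\end{abstract}
\maketitle

\section{Introduction}

Polarization replaces a monomial ideal by a squarefree one with the same
graded Betti numbers, and so brings simplicial complexes to bear on all
monomial ideals. Besides the standard construction an ideal often has many
other polarizations, see \cite{NR,Yan,FGH}. For powers of the graded maximal
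ideal, A.~Almousa, G.~Fl{\o}ystad and H.~Lohne \cite{AFL} determined all of
them. Their criterion is easy to state and to check, but its proof rests on a
delicate construction of paths. In this article we prove it without that
construction.

\medskip
A small example shows what has to be decided. The two ideals
\begin{equation} \label{eq:intro-ex}
\begin{aligned}
J  &= (x_1x_2,\ y_1y_2,\ z_1z_2,\ x_1y_1,\ x_1z_1,\ y_2z_1), \\
J' &= (x_1x_2,\ y_1y_2,\ z_1z_2,\ x_1y_1,\ x_1z_1,\ y_2z_2)
\end{aligned}
\end{equation}
both become $(x,y,z)^2$ when the indices are erased. For a polarization we
ask in addition that $x_1-x_2,\, y_1-y_2,\, z_1-z_2$ be a regular sequence on
the quotient ring. This holds for $J$. It fails for $J'$, which contains
$(z_1-z_2)x_1y_2$ but not $x_1y_2$. The difference is visible in the last
three generators. In $J$ they are chained together by common factors, while in
$J'$ the last one is coprime to the other two.

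\subsection{The spanning tree criterion.}
Lift each generator $x^\bfa$ of $(x_1,\ldots,x_m)^n$ to a squarefree monomial
$m(\bfa)$, and let $J$ be the ideal these generate. Join two of them by a
{\it linear syzygy edge} if they have a common factor of degree $n-1$. The
main theorem of \cite{AFL}, Theorem \ref{thm:main} below, says that $J$ is a
polarization if and only if for each monomial $x^\bfc$ of degree $n+1$, the
generators dividing $x^\bfc$ are connected among themselves by such edges.

The case of three variables is essentially due to Lohne \cite{Loh}, who used
cellular resolutions. Almousa and K.~VandeBogert \cite{AV} translate the
theorem into a condition on hook tableaux and extend it to restricted powers.
H.~Hao, Y.~Luo and S.~Saint Rain \cite{HLS} extend it to equigenerated strongly
stable ideals. A criterion of another kind, by the homology of a dual cell
complex, is given for Artinian ideals by Fl{\o}ystad, I.~Gabrielsen and
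A.~Mafi \cite{FGM}. We know of no earlier proof of the general theorem which
is simpler than the original one.

\subsection{The two proofs.}
In \cite{AFL} sufficiency is proved by testing the variable differences one at
a time. For this, any two generators $m(\bfa)$ and $m(\bfb)$ must be joined by
a path of linear syzygy edges {\it all of whose monomials divide}
$\lcm(m(\bfa),m(\bfb))$. Producing these paths is the bulk of the work,
\cite[Subsection 4.2]{AFL}. A further induction along the paths gives
regularity, and necessity has its own argument by minimal distance.

We treat all the variable differences at once. If $L$ is the ideal they
generate, regularity amounts to the equality $J \cap L = LJ$. Modulo $LJ$, two
monomial multiples of one generator agree as soon as they agree with the
indices erased. Hence a path from $\bfa$ to $\bfb$ need only stay among the
divisors of $\lcm(x^\bfa,x^\bfb)$ in the {\it original} ring, and such a path
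is found by moving one unit at a time from $\bfa$ towards $\bfb$. Necessity is
the same equality, read in degree $n+1$.

\subsection{Organization of the paper.}
Section \ref{sec:sep} characterizes the separations of any monomial ideal by
the connectedness of certain graphs. In Section \ref{sec:tree} we state the
spanning tree criterion and deduce it. These two sections are the whole proof,
and they rely on no cited result. The short Section \ref{sec:iso} shows that
every polarization of $(x_1,\ldots,x_m)^n$ has the form assumed in the theorem.

\medskip
\noindent {\it Note.} Lemma \ref{lem:reg} is classical. It is a graded form of
the principle that a family is flat when relations lift, see \cite{Art}, and we
include a proof. That separations are flat deformations is observed in
\cite{ABHL}. Reading first syzygies from the connectedness of graphs of
generators below a multidegree is also a familiar idea, see \cite{BS,BHZ}. Our
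contribution is to combine these, applying the graphs to $J/LJ$ in the grading
of the original ring.

\section{Separations and graphs of generators} \label{sec:sep}

We recall separations and polarizations, following \cite{FGH,AFL}, and restate
regularity as an equality of two ideals. We then compare these ideals degree
by degree.

\medskip
Let $k$ be a field, let $\Xv_1,\ldots,\Xv_m$ be disjoint finite non-empty sets
of variables, and let
\[ \pi : S = k[\Xv_1,\ldots,\Xv_m] \longrightarrow k[x_1,\ldots,x_m] \]
send the variables in $\Xv_i$ to $x_i$. The kernel $L$ of $\pi$ is generated by
the {\it variable differences} $y-y'$, with $y$ and $y'$ in the same $\Xv_i$.
We grade $S$ by $\NN_0^m$, so that a monomial $u$ has {\it degree} $\bfd$ if
$\pi(u) = x^\bfd$. Its usual degree is called the {\it total degree}. The set
$\NN_0^m$ is ordered coordinatewise and has unit vectors $e_1,\ldots,e_m$.

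\subsection{Separations and regular sequences}

\begin{definition} \label{def:sep}
A monomial ideal is a {\it simple separation} of its image under the
identification of two variables $y$ and $y'$ if:
\begin{itemize}
\item[i.] each of $y$ and $y'$ divides a minimal generator of the ideal,
\item[ii.] $y-y'$ is a non-zero divisor modulo the ideal.
\end{itemize}
A monomial ideal $J \sus S$ is a {\it separation} of $\pi(J)$ if $\pi$ can be
carried out by identifying two variables at a time, with a simple separation at
each step. A squarefree separation is a {\it polarization}.
\end{definition}

Carrying out $\pi$ in steps amounts to choosing a sequence of linearly
independent variable differences which generates $L$. Condition ii holds at
every step precisely when this sequence is regular on $S/J$.

\begin{lemma} \label{lem:reg}
Let $J$ be a proper ideal of $S$, homogeneous for the total degree. Let
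$\ell_1,\ldots,\ell_r$ be linearly independent linear forms and
$L_r = (\ell_1,\ldots,\ell_r)$. They form a regular sequence on $S/J$ if and
only if $J \cap L_r = L_rJ$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $\ell = \ell_r$ and
$K = (\ell_1,\ldots,\ell_{r-1})$, a prime ideal not containing $\ell$. By
induction it suffices to show that $J \cap L_r = L_rJ$ if and only if
\[ \text{(A) } J \cap K = KJ \quad \text{and} \quad
   \text{(B) } \ell \text{ is a non-zero divisor modulo } J+K. \]

Assume (A) and (B), and let $g \in J \cap L_r$. Then $g \equiv \ell f$ modulo
$K$ for some $f$. By (B) we have $f \in J+K$, so we may take $f \in J$. Then
$g - \ell f \in J \cap K = KJ$, and so $g \in L_rJ$.

Conversely, assume that each $g \in J \cap L_r$ can be written
\begin{equation} \label{eq:split}
g = \ell g' + h, \qquad g' \in J, \quad h \in KJ.
\end{equation}
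For (B), let $\ell f \equiv g$ modulo $K$, with $g \in J$. Then
$g \in J \cap L_r$, and \eqref{eq:split} gives $\ell(f-g') \in K$. Hence
$f-g' \in K$ and $f \in J+K$. For (A), let $g \in J \cap K$ be homogeneous. In
\eqref{eq:split} we may take $g'$ homogeneous of total degree one less. Since
$\ell g' = g-h \in K$, we have $g' \in J \cap K$. By induction on the total
degree $g' \in KJ$, and so $g \in KJ$.
\end{proof}

\subsection{The graphs of a lifting}
Let $I$ be a proper monomial ideal of $k[x_1,\ldots,x_m]$, with minimal
generators $x^\bfa$ for $\bfa \in A$. A {\it lifting} of $I$ is an ideal
$J \sus S$ generated by one monomial $m(\bfa)$ of degree $\bfa$ for each
$\bfa \in A$.

\begin{definition}
For $\bfd \in \NN_0^m$ the graph $G(\bfd)$ has as vertices the $\bfa \in A$
with $\bfa \leq \bfd$. Distinct vertices $\bfa$ and $\bfb$ are adjacent if
$m(\bfa)$ and $m(\bfb)$ divide a common monomial of degree $\bfd$, that is, if
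$\lcm(m(\bfa),m(\bfb))$ has degree $\leq \bfd$.
\end{definition}

Note that $G(\bfc)$ is a subgraph of $G(\bfd)$ when $\bfc \leq \bfd$. We count
the empty graph as connected.

\begin{proposition} \label{pro:graph}
Let $J$ be a lifting of $I$. If $J$ is a separation of $I$, then every
$G(\bfd)$ is connected. The converse holds provided each variable of $S$
divides some $m(\bfa)$.
\end{proposition}

\begin{proof}
The degrees $\bfa \in A$ are pairwise incomparable, so the images of the
$m(\bfa)$ are minimal generators at every step of $\pi$. Under the proviso,
condition i of Definition~\ref{def:sep} is therefore automatic. By Lemma
\ref{lem:reg}, condition ii holds at every step if and only if
$J \cap L = LJ$. Both these ideals are $\NN_0^m$-graded, so it remains to show
for each $\bfd$:
\[ (J \cap L)_\bfd = (LJ)_\bfd \quad \Longleftrightarrow \quad
   G(\bfd) \text{ is connected.} \]

The map $\pi$ sends all monomials of a given degree to the same monomial. So a
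linear combination of them is in $L$ exactly when its coefficients sum to zero.
Since $LJ = \sum_{\bfa} m(\bfa) L$, we get the following, where $u$ and $v$
range over the monomials in $J_\bfd$.
\begin{enumerate}
\item[1.] $(J \cap L)_\bfd$ is spanned by all the differences $u-v$.
\item[2.] $(LJ)_\bfd$ is spanned by those $u-v$ where $u$ and $v$ are multiples
of one and the same $m(\bfa)$.
\end{enumerate}

Suppose $G(\bfd)$ is connected. Given $u$ and $v$, let $m(\bfa)$ divide $u$ and
$m(\bfb)$ divide $v$. Take a path $\bfa = \bfa_0,\ldots,\bfa_t = \bfb$ in
$G(\bfd)$, and for $s = 1,\ldots,t$ a monomial $w_s$ of degree $\bfd$ divisible
by $m(\bfa_{s-1})$ and $m(\bfa_s)$. By 2, consecutive terms of
$u,w_1,\ldots,w_t,v$ are congruent modulo $LJ$. So $u-v \in LJ$, and by 1 the
two spaces are equal.

Suppose $G(\bfd)$ is not connected, and let $C$ be a component. Define a linear
map $\lambda : J_\bfd \to k$ on monomials by
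\[ \lambda(u) = \begin{cases} 1 & \text{if } \bfa \in C, \\
                              0 & \text{if } \bfa \notin C, \end{cases}
   \qquad \text{where $m(\bfa)$ divides $u$.} \]
This is well defined, since any two choices of $\bfa$ are equal or adjacent. By
2 it vanishes on $(LJ)_\bfd$. It takes both values on monomials, since
$m(\bfa)$ has a multiple of degree $\bfd$ for each vertex $\bfa$. So by 1 it
does not vanish on $(J \cap L)_\bfd$, and the two spaces differ.
\end{proof}

\section{Polarizations and spanning trees} \label{sec:tree}

We now specialize to $M = (x_1,\ldots,x_m)^n$, where $m,n \geq 1$, and prove the
main theorem of \cite{AFL}. We keep the notation used there.

\subsection{Statement and an example}
Let $\Delta_m(n)$ be the set of $\bfa \in \NN_0^m$ with coordinate sum $n$.
Write $\bfb \geq_i \bfa$ if $b_i \geq a_i$ and $b_j \leq a_j$ for all
$j \neq i$. Take $\Xv_i = \{x_{i1},\ldots,x_{in}\}$. A map $X_i$ from
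$\Delta_m(n)$ to the subsets of $\Xv_i$ is {\it rank-preserving} if
$|X_i(\bfa)| = a_i$ for all $\bfa$. It is {\it isotone} if $\bfb \geq_i \bfa$
implies $X_i(\bfb) \supseteq X_i(\bfa)$. Rank-preserving maps $X_1,\ldots,X_m$
determine a squarefree lifting $J$ of $M$, with generators
\[ m(\bfa) = \prod_{i=1}^m \ \prod_{y \in X_i(\bfa)} y,
   \qquad \bfa \in \Delta_m(n). \]

\begin{definition}
For $\bfc \in \Delta_m(n+1)$ the {\it down-graph} $D(\bfc)$ is the complete
graph on the points $\bfc - e_i$ with $c_i \geq 1$. The edge between
$\bfc-e_i$ and $\bfc-e_j$ is a {\it linear syzygy edge} if $m(\bfc-e_i)$ and
$m(\bfc-e_j)$ have a common monomial factor $w$ of total degree $n-1$. Such a
$w$ must have degree $\bfc-e_i-e_j$, so this means
\begin{equation} \label{eq:ls}
m(\bfc-e_i) = x_{jr}\, w, \qquad m(\bfc-e_j) = x_{is}\, w
\end{equation}
for some $r$ and $s$. These edges of $D(\bfc)$ form the set $\LS(\bfc)$.
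\end{definition}

\begin{theorem}[{\cite[Theorem 4.5]{AFL}}] \label{thm:main}
Let $J$ be the ideal given by rank-preserving isotone maps $X_1,\ldots,X_m$.
Then $J$ is a polarization of $(x_1,\ldots,x_m)^n$ if and only if $\LS(\bfc)$
contains a spanning tree of $D(\bfc)$ for every $\bfc \in \Delta_m(n+1)$.
\end{theorem}

\begin{example}
Figure \ref{fig:down} shows $D(1,1,1)$ for the two ideals in
\eqref{eq:intro-ex}. Every other down-graph is a point or a single linear
syzygy edge. So $J$ is a polarization and $J'$ is not. For $J'$, the map
$\lambda$ of the upper component takes the value $1$ on
$x_1y_2z_1 - x_1y_2z_2$, the element met in the introduction.
\end{example}

\begin{figure}[ht]
\begin{tikzpicture}
\draw[very thick] (-1.2,0)--(1.2,0)--(0,-1.9);
\draw[dashed] (-1.2,0)--(0,-1.9);
\filldraw (-1.2,0) circle (2pt) node[anchor=south]{$x_1y_1$};
\filldraw (1.2,0) circle (2pt) node[anchor=south]{$x_1z_1$};
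\filldraw (0,-1.9) circle (2pt) node[anchor=north]{$y_2z_1$};
\draw[very thick] (4.3,0)--(6.7,0);
\draw[dashed] (4.3,0)--(5.5,-1.9)--(6.7,0);
\filldraw (4.3,0) circle (2pt) node[anchor=south]{$x_1y_1$};
\filldraw (6.7,0) circle (2pt) node[anchor=south]{$x_1z_1$};
\filldraw (5.5,-1.9) circle (2pt) node[anchor=north]{$y_2z_2$};
\end{tikzpicture}
\caption{Linear syzygy edges (solid) for $J$ and for $J'$.}
\label{fig:down}
\end{figure}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ideal $J$ is squarefree, and each variable in $\Xv_i$ divides $m(ne_i)$. By
Proposition \ref{pro:graph}, $J$ is a polarization if and only if every
$G(\bfd)$ is connected.

For $\bfc \in \Delta_m(n+1)$ the graphs $G(\bfc)$ and $D(\bfc)$ have the same
vertices. For $i \neq j$ the least common multiple of $m(\bfc-e_i)$ and
$m(\bfc-e_j)$ has degree $\geq \bfc$. So it has degree $\leq \bfc$ exactly when
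its total degree is $n+1$, that is, when the greatest common divisor has total
degree $n-1$. Hence the edge set of $G(\bfc)$ is $\LS(\bfc)$, and the spanning
tree condition says that these particular graphs $G(\bfc)$ are connected. This
proves that the condition is necessary.

\medskip
For sufficiency, assume $G(\bfc)$ is connected for each
$\bfc \in \Delta_m(n+1)$. Let $\bfd \in \NN_0^m$ and let $\bfa \neq \bfb$ be
vertices of $G(\bfd)$. They have the same coordinate sum, so $a_i > b_i$ and
$a_j < b_j$ for some $i$ and $j$. Put $\bfc = \bfa + e_j$. Then
$\bfc \leq \bfd$, so $G(\bfc)$ is a connected subgraph of $G(\bfd)$. It contains
both $\bfa$ and $\bfa' = \bfc - e_i$, and
\[ \sum_p |a'_p - b_p| = \sum_p |a_p - b_p| - 2. \]
By induction on this sum, $\bfa$ is joined to $\bfb$ in $G(\bfd)$. Thus every
$G(\bfd)$ is connected.
\end{proof}

\begin{remark} \label{rem:general}
Isotonicity was not used, and the identification of the edges of $G(\bfc)$ with
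$\LS(\bfc)$ is valid for any lifting. Moreover the last paragraph applies to any
$A \sus \Delta_m(n)$ for which $i$ and $j$ can always be chosen with
$\bfa' \in A$. The criterion therefore holds, with $D(\bfc)$ restricted to $A$,
for squarefree liftings of polymatroidal ideals in which all variables occur.
This includes the restricted powers treated in \cite{AV}.
\end{remark}

\section{Polarizations come from isotone maps} \label{sec:iso}

Theorem \ref{thm:main} is a classification because it covers all polarizations
of $M$. In \cite{AFL} this is derived from Lemma 2.5 there, which has a
separate inductive proof. It also follows from the connectedness of the graphs.

\begin{corollary}
Let $J \sus S$ be a polarization of $M$, with the sets $\Xv_i$ of any size. Then
exactly $n$ variables of each $\Xv_i$ occur in its minimal generators, and $J$
is given by rank-preserving isotone maps.
\end{corollary}

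\begin{proof}
By Lemma \ref{lem:reg} we have $J/LJ = J/(J \cap L) \cong M$ as graded modules.
So $J$ has one minimal generator $m(\bfa)$ in each degree
$\bfa \in \Delta_m(n)$ and no others. Let $X_i(\bfa)$ be the set of variables
in $\Xv_i$ dividing $m(\bfa)$. It has $a_i$ elements, as $J$ is squarefree.

Let $\bfc-e_i$ and $\bfc-e_j$ be distinct vertices of a down-graph. By
Proposition \ref{pro:graph} and Remark \ref{rem:general} there is a path in
$\LS(\bfc)$ from the first to the second, with no repeated vertex. By
\eqref{eq:ls} its first edge adds a variable to $X_i$. The later edges avoid
$\bfc-e_i$, and so leave $X_i$ unchanged. Hence
$X_i(\bfc-e_i) \sus X_i(\bfc-e_j)$. If $\bfb \geq_i \bfa$, then $\bfb$ is reached
from $\bfa$ by such steps, each adding some $e_i - e_j$, so $X_i$ is isotone. In
particular each $X_i(\bfa)$ is contained in the $n$-element set $X_i(ne_i)$.
\end{proof}

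\end{document}
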